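\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\title{Dimension-free Gaussian decay for Szeg\H{o} projectors\\ and Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp two-weight inequality for the Szeg\H{o} projector $S$ of a flag manifold: the norm of $aSb$ is at most the supremum of $a(x)b(y)$ times an overlap of coherent states at $x$ and $y$. On a product of $d$ spheres it gives $\|\one_US_N\one_V\|\leq \exp(-(N+2)\dist(U,V)^2/8)$, which proves a conjecture of Deleporte with the best exponent. With another constant, the same decay holds on all powers of a real-analytic K\"ahler manifold. We also obtain localisation and free energy estimates which are uniform in $d$. In particular, eigenfunctions of spin systems are $O(\exp(-cNd))$ at macroscopic distance from their energy level.
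\end{abstract}

\section{Introduction}

Semiclassical estimates are usually proved on a fixed phase space, and their constants grow with its dimension. This excludes the regime of statistical mechanics. A system of $d$ spins of size $N/2$ has phase space $(\S^2)^d$ and semiclassical parameter $1/N$, and one would like to let $d\to+\infty$ first.

We study this question in Toeplitz quantization. Let $L$ be a positive Hermitian line bundle over a compact K\"ahler manifold $M$. The \emph{Szeg\H{o} projector} $S_N$ is the orthogonal projector of $L^2(M,L^{\otimes N})$ onto the space $H^0(M,L^{\otimes N})$ of holomorphic sections. A bounded function $g$ is quantized by the \emph{Toeplitz operator} $T_N(g):u\mapsto S_N(gu)$ on this space.

Localisation results rest on the off-diagonal decay of $S_N$. In complex dimension $n$, its kernel is $O(N^ne^{-c\sqrt N\dist(x,y)})$ for smooth metrics (see \cite{Delin}), and $O(N^ne^{-cN\dist(x,y)^2})$ for real-analytic ones \cite{RSV,Del21,HX}. The Schur test turns these into operator bounds, at the price of a factor exponential in $n$. On $(\S^2)^d$, Deleporte obtained in this way a prefactor of about $4^d$, and conjectured that no prefactor is needed \cite[Proposition 2.4 and Conjecture 1]{Del20}: for a universal $c>0$, all $d,N$, and all open sets $U,V$,
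\begin{equation}\label{eq:conj}
\|\one_US_N\one_V\|\leq \exp(-cN\dist(U,V)^2).
\end{equation}
Unless a domain is indicated, all norms are $L^2$ norms or $L^2\to L^2$ operator norms.

Our main result is an exact inequality behind \eqref{eq:conj}. Let $K$ be a compact, connected, simply connected Lie group with maximal torus $\T$, and let $\rho$ be half the sum of the positive roots. For a dominant weight $\nu$, let $\pi_\nu$ be the irreducible representation with highest weight $\nu$, and $v_\nu$ a unit highest weight vector. The overlap of two coherent states is
\[
\kappa_\nu(k\T,k'\T)=|\langle \pi_\nu(k)v_\nu,\pi_\nu(k')v_\nu\rangle|\in[0,1].
\]
Let $S_\nu$ be the Szeg\H{o} projector of the Borel--Weil bundle $L_\nu\to K/\T$. For the invariant probability measure, its kernel has modulus $\dim(\pi_\nu)\,\kappa_\nu$.

\begin{theorem}\label{thm:flag}
For every dominant weight $\nu$ and all bounded measurable $a,b:K/\T\to[0,+\infty)$,
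\[
\|aS_\nu b\|\leq \sup_{x,y\in K/\T}a(x)\,b(y)\,\kappa_{\nu+2\rho}(x,y).
\]
\end{theorem}

Thus the operator norm is controlled by the supremum of the kernel divided by $\dim(\pi_\nu)$, and one even gains a factor $\kappa_{2\rho}\leq 1$. Equality holds for a family of weights indexed by the complexification of $K$ (Remark \ref{rem:equality}).

Theorem \ref{thm:flag} is an operator inequality of Blaschke--Santal\'o type. The function $-2\log\kappa_{\nu+2\rho}$ is a Calabi diastasis, and
\[
\mathcal L\varphi(y)=\sup_x\,[\,2\log\kappa_{\nu+2\rho}(x,y)-\varphi(x)\,]
\]
is the associated complex Legendre transform of Berndtsson, Cordero-Erausquin, Klartag and Rubinstein \cite{BCKR}. In terms of Toeplitz operators on $L_\nu$, the theorem reads
\[
T(e^{-\varphi})\leq T(e^{-\mathcal L\varphi})^{-1}.
\]
For $\nu=0$ both sides are numbers. If moreover $K=SU(2)$, one recovers the two-dimensional case of a sharp conformally invariant inequality of Chen \cite{Chen}. The proof goes by complex interpolation \cite{Stein} along a family of Knapp--Stein operators \cite{KS}. A different kind of complex interpolation was applied to Santal\'o's inequality by Cordero-Erausquin \cite{CE}.

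We give each sphere radius $1$, and products carry the Riemannian product distance. The case $K=SU(2)^d$ settles the conjecture.

\begin{theorem}\label{thm:spheres}
For all $d\geq 1$, $N\geq 0$, and all measurable $U,V\subset(\S^2)^d$,
\[
\|\one_US_N\one_V\|\leq \sup_{x\in U,\,y\in V}\ \prod_{j=1}^d\cos\Big(\frac{\dist(x_j,y_j)}{2}\Big)^{N+2}\leq \exp\Big(-\frac{N+2}{8}\dist(U,V)^2\Big).
\]
The constant $c=\frac18$ is the largest one for which \eqref{eq:conj} holds.
\end{theorem}

Symmetry is needed for the sharp constant, but not for uniformity in the dimension.

\begin{theorem}\label{thm:analytic}
Let $M_0$ be a compact K\"ahler manifold, quantized by a positive line bundle with a real-analytic metric. There exist $c>0$ and $N_0$ such that, for all $N\geq N_0$, all $d\geq1$, and all bounded measurable real functions $\varphi,\psi$ on $M=M_0^d$,
\begin{equation}\label{eq:tau}
\|e^{\varphi}S_Ne^{\psi}\|\leq \exp\Big(\sup_{x,y\in M}\big[\varphi(x)+\psi(y)-cN\dist(x,y)^2\big]\Big).
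\end{equation}
In particular \eqref{eq:conj} holds on $M_0^d$. For $M_0=\S^2$ one can take $c=\frac18$ and $N_0=1$.
\end{theorem}

If $S_N$ is replaced by the projector onto constants in a probability space, \eqref{eq:tau} becomes Maurey's property $(\tau)$ \cite{Maurey}, which implies Gaussian concentration of measure. As in Maurey's work, the inequality passes to products because its constant is exactly $1$. The difficulty is to reach this constant on one factor, uniformly in $N$. Analyticity is only used through the Gaussian kernel bound on $M_0$, which can fail for smooth metrics \cite{Christ}.

We turn to eigenfunctions. The symbols in the next two statements are arbitrary Lipschitz functions, with no locality assumption.

\begin{theorem}\label{thm:lip}
Let $M$, $c$, $N$ be as in Theorem \ref{thm:analytic}, and let $g:M\to\R$ be $\Lambda$-Lipschitz, $\Lambda>0$. Let $u$ be normalised with $T_N(g)u=\lambda u$, and set $U=\{|g-\lambda|\leq 6\Lambda/\sqrt{cN}\}$. Then
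\[
\int_M e^{2\sqrt{cN}\dist(x,U)}|u(x)|^2\,\dd x\leq \frac43 .
\]
\end{theorem}

A spin system with short-range interactions has $\Lambda=O(\sqrt d)$. For such systems, \cite[Theorem 4]{Del20}, based on the weighted estimates of Kordyukov \cite{Kor}, gives an energy window of width $N^{-1/4}d^{3/4}$ and a decay rate $\sqrt{N/d}$. Theorem \ref{thm:lip} gives the width $\sqrt{d/N}$ and the rate $\sqrt N$.

The estimate \eqref{eq:tau} also reverses the operator Jensen inequality, and hence Berezin's trace inequality.

\begin{prop}\label{prop:free}
Let $M$, $c$, $N$ be as in Theorem \ref{thm:analytic}. For $g:M\to\R$ bounded and measurable, set $Qg(x)=\sup_y[g(y)-2cN\dist(x,y)^2]$. Then
\[
T_N(g)\leq \log T_N(e^g)\leq T_N(Qg).
\]
If $g$ is $\Lambda$-Lipschitz, then for every $\beta\in\R$,
\[
0\leq \log\int_Me^{-\beta g(x)}S_N(x,x)\,\dd x-\log\Tr e^{-\beta T_N(g)}\leq \frac{\beta^2\Lambda^2}{8cN}.
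\]
\end{prop}

This is an operator analogue of the Bobkov--G\"otze form of Talagrand's inequality \cite{BG}. When $\Lambda=O(\sqrt d)$, the classical and quantum free energies per site differ by $O(\beta/N)$ at every temperature. This should be compared with \cite[Proposition 1.1]{Del20}, where $\beta=O(\sqrt N/d)$, and with the bounds of Lieb \cite{Lieb} for polynomial symbols.

Finally, polynomial symbols have eigenfunctions with Gaussian tails.

\begin{theorem}\label{thm:spins}
For every $p$ there exists $C\geq1$ such that the following holds for all $d,N\geq1$. Let $g$ be a spin system of degree $p$ on $(\S^2)^d$ (Definition \ref{def:spin}) and $H=T_N(g)$. For real $s$ with $|s|\leq N$,
\begin{equation}\label{eq:heat}
e^{-Cs^2d/N}\,e^{sH}\leq T_N(e^{sg})\leq e^{Cs^2d/N}\,e^{sH}.
\end{equation}
If $u$ is normalised and lies in the spectral subspace of $H$ for $[\lambda-\eta,\lambda+\eta]$, then for all $t\geq0$,
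\begin{equation}\label{eq:tails}
\int_{\{|g-\lambda|\geq\eta+t\}}|u|^2\leq 2\exp\Big(-\frac{Nt^2}{4Cd}\Big).
\end{equation}
\end{theorem}

The scale $\sqrt{d/N}$ is optimal (Remark \ref{rem:window}). For $t=\epsilon d$, the bound is exponentially small in the product $Nd$. We deduce that tunnelling between components of an energy shell takes a time exponential in $Nd$ (Proposition \ref{prop:tunnel}).

Section \ref{sec:flag} contains the proofs of Theorems \ref{thm:flag} and \ref{thm:spheres}, first on $SU(2)$ and then by a factorisation of the projector. Section \ref{sec:analytic} treats analytic manifolds by $\db$ methods. Theorem \ref{thm:lip} and Proposition \ref{prop:free} are derived from \eqref{eq:tau} in Section \ref{sec:lip}. Section \ref{sec:spins}, on spin systems, is independent of the weighted estimates and uses the exact symbolic calculus of the sphere.

\section{Sharp weighted estimates on flag manifolds}\label{sec:flag}

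Haar measures on compact groups have mass $1$, and scalar products are linear in the first variable. Sections of $L_\nu$ are functions on $K$ such that $u(kt)=t^\nu u(k)$ for $t\in\T$. The holomorphic ones are the functions $u_w(k)=\langle\pi_\nu(k)v_\nu,w\rangle$. With $\Delta_\nu(k)=\langle\pi_\nu(k)v_\nu,v_\nu\rangle$, Schur orthogonality gives
\begin{equation}\label{eq:S}
S_\nu u(k)=\dim(\pi_\nu)\int_Ku(kh)\,\overline{\Delta_\nu(h)}\,\dd h .
\end{equation}

\subsection{The group $SU(2)$}

For $h\in SU(2)$, let $\alpha(h)$ be its upper left entry. Under Haar measure, $|\alpha|^2$ is uniformly distributed on $[0,1]$. For an integer $m\geq0$ and $\re z>0$, define an operator on $L^2(SU(2))$ by
\[
R_{m,z}u(k)=\frac{z+m}{2}\int_{SU(2)}u(kh)\,\overline{\alpha(h)}^{\,m}\,|\alpha(h)|^{z-m-2}\,\dd h .
\]
The density is integrable, and $R_{m,z}$ is holomorphic in $z$. By \eqref{eq:S}, $R_{m,m+2}$ is the Szeg\H{o} projector of degree $m$. Up to a Weyl element, the $R_{m,z}$ are the normalised intertwining operators of the principal series of $SL_2(\C)$. We only need the following classical computation.

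\begin{lem}\label{lem:contraction}
For $\re z>0$, one has $\|R_{m,z}\|\leq1$.
\end{lem}
\begin{proof}
By the Peter--Weyl theorem it suffices to bound the integral of the density against each irreducible representation $\pi_n$. The density transforms by the character of weight $-m$ under left and right multiplication by diagonal matrices. Hence the integral vanishes unless $n=m+2j$ with $j\geq0$, and it is then a multiple of the orthogonal projector onto the line of weight $m$.

The diagonal matrix coefficient of this line is $\alpha^mP_j(|\alpha|^2)$, where $P_j$ is the Jacobi polynomial given by
\[
t^mP_j(t)=\frac{(-1)^j}{j!}\frac{\dd^j}{\dd t^j}\big[t^{m+j}(1-t)^j\big]
\]
(see \cite[Chapter III]{Vil}). Put $r=(z-m)/2$. For large real $z$, integrating by parts $j$ times shows that the multiple is
\[
(m+r)\int_0^1t^{r-1}\,t^mP_j(t)\,\dd t=(m+r)\,\frac{(r-1)\cdots(r-j)}{j!}\int_0^1t^{m+r-1}(1-t)^j\,\dd t=\prod_{i=1}^j\frac{z-m-2i}{z+m+2i}.
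\]
The identity extends analytically to $\re z>0$, where each factor has modulus less than $1$.
\end{proof}

\begin{prop}\label{prop:su2}
Let $z_0>0$, and let $a,b$ be continuous positive functions on $SU(2)$ such that $a(k)b(kh)|\alpha(h)|^{z_0}\leq1$ for all $k,h$. Then $\|aR_{m,z_0}b\|\leq1$.
\end{prop}
\begin{proof}
Let $A=a^{1/z_0}$ and $B=b^{1/z_0}$, so that $A(k)B(kh)|\alpha(h)|\leq1$. For unit vectors $u,v$, the function
\[
F(z)=\langle A^zR_{m,z}B^zu,v\rangle
\]
is holomorphic on $\{\re z>0\}$. By Lemma \ref{lem:contraction},
\[
|F(z)|\leq(\max A\cdot\max B)^{\re z}.
\]
Hence $F$ is bounded on $\{0<\re z\leq2\}$, and $\limsup|F|\leq1$ at every point of the imaginary axis.

For $\re z\geq2$, the kernel of $A^zR_{m,z}B^z$ at $(k,kh)$ has modulus
\[
\frac{|z+m|}{2}\big(A(k)B(kh)\big)^2\big(A(k)B(kh)|\alpha(h)|\big)^{\re z-2}\leq\frac{|z+m|}{2}(\max A\cdot\max B)^2 .
\]
Therefore $F(z)=O(1+|z|)$ on the whole half-plane. For $\delta>0$, the function $F(z)/(1+\delta z)^2$ tends to $0$ at infinity, so its modulus is at most $1$ by the maximum principle. Letting $\delta\to0$ gives $|F(z_0)|\leq1$.
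\end{proof}

The crude kernel bound is thus only used near $z=\infty$, where its polynomial loss has no effect.

\subsection{Factorisation of the projector}

Let $G$ be the complexification of $K$, and $\cN^\pm$ its unipotent subgroups attached to the positive and negative roots. Choose a reduced decomposition $s_1\cdots s_l$ of the longest element of the Weyl group, where $s_j$ is the reflection in a simple root $\delta_j$. Put $w_j=s_1\cdots s_j$ and $\beta_j=w_{j-1}\delta_j$. Then $\beta_1,\dots,\beta_l$ are the positive roots. The first $j$ of them are those made negative by $w_j^{-1}$, and their sum is $\rho-w_j\rho$.

Let $\iota_j:SL_2(\C)\to G$ be the homomorphism attached to $\beta_j$, chosen so that $\iota_j(SU(2))\subset K$, and let $r_j=\langle\rho,\beta_j^\vee\rangle\geq1$. The next lemma is a form of the Gindikin--Karpelevich reduction, due to Lu and Pickrell \cite{Lu,Pick}. We include a proof in our conventions.

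\begin{lem}\label{lem:coords}
For $\mathbf h=(h_1,\dots,h_l)\in SU(2)^l$, let $k(\mathbf h)=\iota_l(h_l)\cdots\iota_1(h_1)$.
\begin{enumerate}
\item For every dominant weight $\mu$, one has $\Delta_\mu(k(\mathbf h))=\prod_j\alpha(h_j)^{\langle\mu,\beta_j^\vee\rangle}$.
\item The map $\mathbf h\mapsto k(\mathbf h)\T$ sends the measure $\prod_jr_j|\alpha(h_j)|^{2r_j-2}\dd h_j$ to the invariant probability measure of $K/\T$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $\alpha_j=\alpha(h_j)$, and assume that these numbers are nonzero. Let $\cN_j=\cN^-\cap w_j\cN^+w_j^{-1}$. This group is the product of the root subgroups of $-\beta_1,\dots,-\beta_j$, and its Haar measure is the product of their Lebesgue measures. We show by induction that
\[
\iota_j(h_j)\cdots\iota_1(h_1)\in n_j\,t_j\,\cN^+,\qquad n_j\in\cN_j,\qquad t_j=\prod_{i\leq j}\beta_i^\vee(\alpha_i),
\]
and that $(h_1,\dots,h_j)\mapsto n_j$ sends $\prod_{i\leq j}|\alpha_i|^{-2r_i-2}\dd h_i$ to a Haar measure of $\cN_j$. There is nothing to prove for $j=0$.

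The Gauss decomposition of $h_{j+1}$ gives
\[
\iota_{j+1}(h_{j+1})=x_-(\zeta)\,\tau\,x_+,\qquad \tau=\beta_{j+1}^\vee(\alpha_{j+1}),
\]
with $x_-(\zeta)$ and $x_+$ in the root subgroups of $-\beta_{j+1}$ and $\beta_{j+1}$. Here $|\alpha_{j+1}|^{-2}=1+|\zeta|^2$, and $|\alpha_{j+1}|^{-4}\dd h_{j+1}$ is sent to a multiple of the Lebesgue measure $\dd\zeta$.

The element $x_+$ belongs to the nilpotent group $w_j\cN^+w_j^{-1}$. The quotient of this group by its intersection with $\cN^+$ is identified with $\cN_j$, and its invariant measure with Haar measure. Hence $x_+n_j\in n_j'\cN^+$, where $n_j\mapsto n_j'$ is a measure-preserving bijection of $\cN_j$ for each fixed $h_{j+1}$. The decomposition at step $j+1$ follows, with
\[
n_{j+1}=x_-(\zeta)\,\tau n_j'\tau^{-1}.
\]
Conjugation by $\tau$ on $\cN_j$ has real Jacobian
\[
|\alpha_{j+1}|^{-2\langle\rho-w_j\rho,\,\beta_{j+1}^\vee\rangle}=|\alpha_{j+1}|^{-2(r_{j+1}-1)} .
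\]
Together with the factor $|\alpha_{j+1}|^{-4}$, this is the announced density, and the induction is complete.

Since $\cN^+$ fixes $v_\mu$ and $\cN^-$ only adds lower weights, $\Delta_\mu(k(\mathbf h))=t_l^{\mu}$. This is the first claim, which extends to all $\mathbf h$ by continuity.

On the open cell $\cN^-$ of $K/\T$, the invariant measure is proportional to $\|\pi_\rho(n)v_\rho\|^{-4}\dd n$ \cite[Chapter I, \S5]{Hel}. As $k(\mathbf h)\in K$, we have $\|\pi_\rho(n_l)v_\rho\|^{-1}=|t_l^\rho|=\prod_j|\alpha_j|^{r_j}$. This gives the second claim up to a constant. The constant is $1$ because $\int|\alpha|^{2r-2}\dd h=1/r$.
\end{proof}

\noindent{\bfseries Proof of Theorem \ref{thm:flag}.}
Write $\kappa=\kappa_{\nu+2\rho}$. By homogeneity it is enough to show that $a(x)b(y)\kappa(x,y)\leq1$ implies $\|aS_\nu b\|\leq1$. For $\eta>0$, the function
\[
\tilde b(y)=\big(\eta+\sup_xa(x)\kappa(x,y)\big)^{-1}
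\]
is continuous and positive, satisfies the same constraint as $b$, and $b\leq(1+\eta\sup b)\tilde b$. We may therefore assume that $b$ is continuous and positive. We view $a$ and $b$ as functions on $K$.

Put $m_j=\langle\nu,\beta_j^\vee\rangle$ and $z_j=m_j+2r_j=\langle\nu+2\rho,\beta_j^\vee\rangle$. Define operators on $L^2(K)$ by
\[
R_ju(k)=(m_j+r_j)\int_{SU(2)}u(k\iota_j(h))\,\overline{\alpha(h)}^{\,m_j}|\alpha(h)|^{2r_j-2}\,\dd h .
\]
If $u$ is a section of $L_\nu$, the integrand in \eqref{eq:S} is a function on $K/\T$. Lemma \ref{lem:coords} and the Weyl formula $\dim\pi_\nu=\prod_j(m_j+r_j)/r_j$ then give
\[
S_\nu u=R_l\cdots R_1u .
\]

Set $b_0=b$ and
\[
b_j(k)=\max_{h\in SU(2)}b_{j-1}(k\iota_j(h))\,|\alpha(h)|^{z_j}.
\]
These functions are continuous and positive. For fixed $k$, pulling back by $h\mapsto k\iota_j(h)$ turns $R_j$ into $R_{m_j,z_j}$. Applying Proposition \ref{prop:su2} and integrating over $k$, we obtain $\|b_j^{-1}R_jb_{j-1}\|\leq1$. The product of these $l$ estimates is
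\[
\|b_l^{-1}S_\nu b\|\leq1 .
\]
By the first part of Lemma \ref{lem:coords},
\[
b_l(k)=\max_{\mathbf h}\,b(k\,k(\mathbf h))\,|\Delta_{\nu+2\rho}(k(\mathbf h))|\leq\max_y\,b(y)\kappa(k\T,y).
\]
Hence $a\leq b_l^{-1}$, and the theorem follows.\qed

\medskip
By polar decomposition of $aS$ and $bS$, for any Szeg\H{o} projector $S$ one has $\|aSb\|=\|T(a^2)^{1/2}T(b^2)^{1/2}\|$. For weights bounded away from $0$, it follows that
\begin{equation}\label{eq:equiv}
\|aSb\|\leq1\quad\Longleftrightarrow\quad T(b^2)\leq T(a^2)^{-1}.
\end{equation}

\begin{rem}\label{rem:equality}
Let $\xi\in G$, $\mu=\nu+2\rho$, and
\[
a(k\T)=\|\pi_\mu(\xi k)v_\mu\|^{-1},\qquad b(k\T)=\|\pi_\mu((\xi^*)^{-1}k)v_\mu\|^{-1}.
\]
Then $ab\kappa_\mu\leq1$ by the Cauchy--Schwarz inequality. The action of $\xi$ on $K/\T$ has Jacobian $\|\pi_\rho(\xi k)v_\rho\|^{-4}$, so a change of variables gives
\[
\|au_w\|=\|u_{\pi_\nu(\xi^*)^{-1}w}\|,\qquad \|bu_w\|=\|u_{\pi_\nu(\xi)w}\|.
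\]
Hence $T(b^2)=T(a^2)^{-1}$, and equality holds in Theorem \ref{thm:flag}.
\end{rem}

\subsection{The sphere and its powers}

\noindent{\bfseries Proof of Theorem \ref{thm:spheres}.}
For $K=SU(2)^d$ and $\nu=(N,\dots,N)$, one has $S_\nu=S_N$ and
\[
\kappa_{\nu+2\rho}(x,y)=\prod_{j=1}^d\cos\big(\tfrac12\dist(x_j,y_j)\big)^{N+2}\leq\exp\big(-\tfrac{N+2}{8}\dist(x,y)^2\big),
\]
because $\cos\theta\leq e^{-\theta^2/2}$ on $[0,\pi/2]$. Theorem \ref{thm:flag} with $a=\one_U$ and $b=\one_V$ gives both inequalities. With $a=e^\varphi$ and $b=e^\psi$, it gives \eqref{eq:tau} with $c=\frac18$.

For optimality, let $d=1$, and let $U,V$ be caps of radius $1/N$ at a fixed distance $D<\pi$. The operator $\one_US_N\one_V$ has rank at most $N+1$, so its norm is at least $(N+1)^{-1/2}$ times its Hilbert--Schmidt norm. Its kernel has modulus at least $(N+1)\cos^N(D/2+2/N)$ on $U\times V$. Hence
\[
\liminf_{N\to+\infty}\frac1N\log\|\one_US_N\one_V\|\geq\log\cos(D/2).
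\]
Letting $D\to0$ shows that \eqref{eq:conj} requires $c\leq\frac18$.\qed

\begin{rem}
Rescale the stereographic coordinates by $\sqrt N$. The kernel of $S_N$ then converges locally uniformly to that of the Bargmann projector $P$ on $L^2(\C^d)$, whose modulus is $\pi^{-d}e^{-|x-y|^2/2}$. Applying Theorem \ref{thm:flag} to compactly supported weights and using monotone convergence, we obtain
\[
\|aPb\|\leq\sup_{x,y\in\C^d}a(x)\,b(y)\,e^{-|x-y|^2/2}.
\]
\end{rem}

\section{Weighted estimates on analytic manifolds}\label{sec:analytic}

This section contains the proof of Theorem \ref{thm:analytic}. Until the last step we work on one factor $M_0$, of complex dimension $n$, and write $S=S_N$. Constants denoted by $C$ depend only on $M_0$ and its line bundle.

Fix a smooth embedding $M_0\subset\R^q$ such that $|x-y|\leq\dist(x,y)\leq A|x-y|$ for some $A$, and put $t(x,y)=\sqrt N|x-y|$. We use two known facts. If $\gamma>0$ is small enough and $N\geq N_0$, then:
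\begin{itemize}
\item[(G)] $|S(x,y)|\leq CN^ne^{-4\gamma t(x,y)^2}$ for all $x,y\in M_0$;
\item[(H)] for every $p\in M_0$ and every Lipschitz section $v$, there is a holomorphic section $F$ with
\[
\int e^{-2\gamma t(p,\cdot)^2}|v-F|^2\leq\frac CN\int e^{-2\gamma t(p,\cdot)^2}|\db v|^2 .
\]
\end{itemize}
The bound (G) follows from the analytic expansion of the kernel \cite{RSV,Del21,HX}; see also \cite[Proposition 2.1]{Del20}. The bound (H) is the H\"ormander--Demailly estimate \cite{Dem}. It applies because the weight changes the curvature of $L^{\otimes N}$ by $O(\gamma N)$, uniformly in $p$.

\subsection{Construction of the weight}

We first place a $C^{1,1}$ function between $\varphi$ and $-\psi$, with a margin proportional to its squared gradient. This is a version of the Lasry--Lions regularisation and of Ilmanen's lemma \cite{Ber}.

\begin{lem}\label{lem:interpose}
Let $k>0$, and let $\varphi,\psi$ be bounded on $M_0$ with $\varphi(x)+\psi(y)\leq\frac k4|x-y|^2$. There is $\Psi\in C^1(\R^q)$, with $k$-Lipschitz gradient, such that on $M_0$
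\[
\varphi\leq\Psi-\frac{|\nabla\Psi|^2}{4k},\qquad\psi\leq-\Psi-\frac{|\nabla\Psi|^2}{4k}.
\]
\end{lem}
\begin{proof}
For $z\in\R^q$, set
\[
f_-(z)=\sup_{x\in M_0}\big[\varphi(x)-\tfrac k2|z-x|^2\big],\qquad f_+(z)=\inf_{y\in M_0}\big[-\psi(y)+\tfrac k2|z-y|^2\big].
\]
The hypothesis implies $f_-\leq f_+$, and $f_-+\frac k2|z|^2$ is convex. The function $E=f_++\frac k2|z|^2$ is an infimum of quadratic polynomials with Hessian $2k\,\mathrm{Id}$. Its Legendre transform $E^*$ is therefore a finite supremum of quadratic polynomials with Hessian $\mathrm{Id}/(2k)$, in the sense that it takes finite values, and it is $\frac1{2k}$-strongly convex. So the convex envelope $E^{**}$ has a $2k$-Lipschitz gradient.

The function $\Psi=E^{**}-\frac k2|z|^2$ satisfies $f_-\leq\Psi\leq f_+$, and its Hessian lies between $-k$ and $k$. For $x\in M_0$ and $z\in\R^q$,
\[
\varphi(x)\leq\Psi(z)+\tfrac k2|z-x|^2\leq\Psi(x)+\nabla\Psi(x)\cdot(z-x)+k|z-x|^2 .
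\]
Minimising over $z$ gives the first inequality. The second is obtained in the same way from $\Psi\leq f_+$.
\end{proof}

\subsection{An estimate with constant one}

The next lemma is in the spirit of the weighted estimates of Berndtsson and Charpentier \cite{BC}. Thanks to (G), it puts no restriction on the slope of the weight.

\begin{lem}\label{lem:dbar}
Let $\theta,\theta'$ be continuous real functions on $M_0$ with $\theta(x)\leq\theta'(y)+\frac\gamma4t(x,y)^2$ for all $x,y$. For every Lipschitz section $v$,
\[
\|e^\theta(1-S)v\|^2\leq\frac CN\|e^{\theta'}\db v\|^2 .
\]
\end{lem}
\begin{proof}
For $p\in M_0$, the ball $B_p=\{t(p,\cdot)\leq1\}$ has volume comparable to $N^{-n}$. Let $h=v-F$, with $F$ given by (H). Then $(1-S)v=h-Sh$.

For $x\in B_p$ one has $t(x,y)^2\geq\frac12t(p,y)^2-1$. By (G) and the Cauchy--Schwarz inequality,
\[
|Sh(x)|^2\leq CN^n\int e^{-2\gamma t(p,\cdot)^2}|h|^2 .
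\]
With (H), this yields
\[
\int_{B_p}|(1-S)v|^2\leq\frac CN\int e^{-2\gamma t(p,\cdot)^2}|\db v|^2 .
\]
For $x\in B_p$ one also has $2\theta(x)\leq2\theta'(y)+\gamma t(p,y)^2+\gamma$. Therefore
\[
\int_{B_p}e^{2\theta}|(1-S)v|^2\leq\frac CN\int e^{-\gamma t(p,\cdot)^2}e^{2\theta'}|\db v|^2 .
\]
It remains to integrate over $p$ against $N^n\dd p$.
\end{proof}

\begin{prop}\label{prop:one}
There is $\epsilon>0$ such that the following holds for all $N\geq N_0$. Let $\Psi\in C^1(\R^q)$ have an $\epsilon N$-Lipschitz gradient, and put
\[
W=\frac{|\nabla\Psi|^2}{N},\qquad a=e^{\Psi-W/4\epsilon},\qquad b=e^{-\Psi-W/4\epsilon}.
\]
Then $\|aSb\|\leq1$.
\end{prop}
\begin{proof}
Assume $\epsilon\leq\gamma/18$. Writing $t=t(x,y)$ and $w=\sqrt{W(y)}$, we have
\[
|\Psi(x)-\Psi(y)|\leq wt+\tfrac\epsilon2t^2,\qquad|W(x)-W(y)|\leq2\epsilon wt+\epsilon^2t^2 .
\]
Hence each of the functions $\theta=\pm\log b$ satisfies
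\[
\theta(x)-\theta(y)\leq\tfrac32wt+\tfrac34\epsilon t^2\leq\frac{9}{2\gamma}W(y)+\frac\gamma4t^2 ,
\]
and Lemma \ref{lem:dbar} applies with $\theta'=\theta+\frac9{2\gamma}W$. Put $\sigma=a^2$ and $m=a^2b^2=e^{-W/\epsilon}$. These functions are Lipschitz on $M_0$, and almost everywhere
\[
|\nabla\sigma|\leq3\sqrt{NW}\,\sigma,\qquad|\nabla m|\leq2\sqrt{NW}\,m .
\]

Let $F$ be a holomorphic section, and set
\[
h=(1-S)(\sigma F),\qquad h'=(1-S)(mF),\qquad I=\int(1-m)\,\sigma|F|^2 .
\]
Since $b^2\sigma^2=b^{-2}m^2=m\sigma$, Lemma \ref{lem:dbar} bounds both $\|bh\|^2$ and $\|b^{-1}h'\|^2$ by
\[
C_0\int We^{9W/\gamma}\,m\,\sigma|F|^2\leq C_0\int We^{-W/2\epsilon}\,\sigma|F|^2\leq C_0\,\epsilon I .
\]
Here $C_0$ is independent of $\epsilon$ and $N$, and the last step uses $xe^{-x/2}\leq1-e^{-x}$ for $x\geq0$.

As $h$ is orthogonal to holomorphic sections, $\langle mF,h\rangle=\langle h',h\rangle$. Therefore
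\[
\|bS(\sigma F)\|^2=\|b\sigma F-bh\|^2=\int m\sigma|F|^2-2\re\langle h',h\rangle+\|bh\|^2\leq\int m\sigma|F|^2+3C_0\,\epsilon I .
\]
If $3C_0\epsilon\leq1$, the right-hand side is at most $\int\sigma|F|^2=\|aF\|^2$. So $bSa$ is a contraction on the subspace $aH^0(M_0,L^{\otimes N})$. It vanishes on the orthogonal complement of this subspace. Hence $\|aSb\|=\|bSa\|\leq1$.
\end{proof}

\noindent{\bfseries Proof of Theorem \ref{thm:analytic}.}
The case of spheres was treated in the proof of Theorem \ref{thm:spheres}. In general, let $c=\epsilon/(4A^2)$. After adding a constant to $\varphi$, we may assume that $\varphi(x)+\psi(y)\leq cN\dist(x,y)^2$, and we must show that $\|e^\varphi S_Ne^\psi\|\leq1$. For $d=1$, this follows from Lemma \ref{lem:interpose} with $k=\epsilon N$ and Proposition \ref{prop:one}.

For general $d$, write $S_N=S^{(d)}\cdots S^{(1)}$, where $S^{(j)}$ acts on the $j$-th variable. Define continuous functions by
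\begin{align*}
\psi_0(y)&=\inf_x\big[cN\dist(x,y)^2-\varphi(x)\big],\\
\psi_j(x)&=\max_{y\in M_0}\big[\psi_{j-1}(x_1,\dots,x_{j-1},y,x_{j+1},\dots,x_d)-cN\dist(x_j,y)^2\big].
\end{align*}
The case $d=1$, with the other variables frozen, gives $\|e^{-\psi_j}S^{(j)}e^{\psi_{j-1}}\|\leq1$. Multiplying these estimates, we get $\|e^{-\psi_d}S_Ne^{\psi_0}\|\leq1$. Finally $\psi\leq\psi_0$, and
\[
\psi_d(x)=\max_{y\in M}\big[\psi_0(y)-cN\dist(x,y)^2\big]\leq-\varphi(x).
\]
This proves \eqref{eq:tau}. To obtain \eqref{eq:conj}, take $\varphi=0$ on $U$, $\psi=0$ on $V$, and let both functions tend to $-\infty$ elsewhere.\qed

\section{Lipschitz symbols in large dimension}\label{sec:lip}

\noindent{\bfseries Proof of Theorem \ref{thm:lip}.}
Put $\ell=\sqrt{cN}$, and let $\varphi$ be a real $\ell$-Lipschitz function. The map
\[
z\mapsto e^{\varphi+zg}S_Ne^{-\varphi-zg}
\]
is entire. On the circle $|z|=\ell/\Lambda$, the function $\varphi+g\re z$ is $2\ell$-Lipschitz. By \eqref{eq:tau}, the norm of the operator is then at most $\exp(\sup_{r\geq0}[2\ell r-\ell^2r^2])=e$. Cauchy's estimate for the derivative at $0$ gives
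\[
\|e^\varphi[g,S_N]e^{-\varphi}\|\leq3\Lambda/\ell .
\]
The eigenvalue equation reads $(g-\lambda)u=[g,S_N]u$. Hence $\|(g-\lambda)e^\varphi u\|\leq(3\Lambda/\ell)\|e^\varphi u\|$. Since $|g-\lambda|>6\Lambda/\ell$ outside $U$,
\[
\int_{M\setminus U}e^{2\varphi}|u|^2\leq\frac14\int_Me^{2\varphi}|u|^2 .
\]
The choice $\varphi=0$ shows that $U$ is not empty. The choice $\varphi=\ell\dist(\cdot,U)$ then gives $\frac34\int_Me^{2\varphi}|u|^2\leq\int_U|u|^2\leq1$.\qed

\medskip
\noindent{\bfseries Proof of Proposition \ref{prop:free}.}
The logarithm is operator concave. By Davis' inequality for compressions \cite{Davis}, $T_N(f)\leq\log T_N(e^f)$ for every bounded real $f$. This gives the lower bound.

For the upper bound, note that $-\frac12Qg(x)+\frac12g(y)\leq cN\dist(x,y)^2$. By \eqref{eq:tau} and \eqref{eq:equiv},
\[
T_N(e^g)\leq T_N(e^{-Qg})^{-1}.
\]
The logarithm is operator monotone, so the lower bound applied to $-Qg$ yields
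\[
\log T_N(e^g)\leq-\log T_N(e^{-Qg})\leq T_N(Qg).
\]

If $g$ is $\Lambda$-Lipschitz, then $Q(-\beta g)\leq-\beta g+\beta^2\Lambda^2/(8cN)$. By the min-max principle, each eigenvalue of $\log T_N(e^{-\beta g})$ exceeds the corresponding eigenvalue of $-\beta T_N(g)$ by an amount between $0$ and $\beta^2\Lambda^2/(8cN)$. We exponentiate, sum, and use $\Tr T_N(f)=\int f(x)S_N(x,x)\,\dd x$.\qed

\section{Application: spin systems}\label{sec:spins}

\begin{defn}\label{def:spin}
A \emph{spin system of degree $p$} on $(\S^2)^d$ is a real linear combination $g=\sum_Pg_PP$ of monomials $P$ of degree between $1$ and $p$ in the $3d$ Cartesian coordinates, such that for every site $j$,
\[
\sum_{P\text{ involves }x_j}|g_P|\leq1 .
\]
\end{defn}

Such a function satisfies $|g|\leq\sum_P|g_P|\leq d$ and is $p\sqrt d$-Lipschitz. Up to an additive constant and a normalisation, this class contains the tame spin systems of \cite{Del20}. It also allows summable long-range couplings and mean-field couplings. In this section, $C_p$ denotes constants depending only on $p$.

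\subsection{An exact product formula}

We lift functions and sections to $SU(2)^d$. Let $X_j$ be the left-invariant complex vector field given by the raising operator of the $j$-th factor. The $X_j$ commute, and they annihilate holomorphic sections. For a multi-index $k\in\mathbb N^d$, set
\[
X^k=\prod_jX_j^{k_j},\qquad c_k=\prod_j\frac{(-1)^{k_j}}{k_j!\,(N+2)_{k_j}},
\]
where $(x)_i=x(x+1)\cdots(x+i-1)$. Note that $|c_k|\leq N^{-|k|}$.

Each Cartesian coordinate of $x_j$ is a matrix coefficient of the adjoint representation, and is annihilated by $X_j^2$. Hence $X^kP=0$ if $|k|>p$, or if $k_j>0$ for a site $j$ not involved in $P$. For a spin system of degree $p$, it follows that
\begin{equation}\label{eq:derivs}
\sup_{k\neq0}\|X^kg\|_{L^\infty}\leq C_p,\qquad\sum_{k\neq0}\|X^kg\|_{L^\infty}\leq C_p\,d .
\end{equation}

The following identity is a form of the Toeplitz product on the sphere. We derive it from L\"owdin's formula for the projector onto highest weight vectors \cite{Low}.

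\begin{lem}\label{lem:star}
Let $g$ be a polynomial of degree at most $p$, $\omega$ a smooth function on $(\S^2)^d$, and $u$ a holomorphic section. Then
\[
\langle T_N(g)u,\omega u\rangle=\sum_{|k|\leq p}c_k\int X^kg\;\overline{X^k\omega}\;|u|^2 .
\]
\end{lem}
\begin{proof}
Consider one factor, and a vector of weight $N$ in the representation of highest weight $N+2i$. On this vector, $(X^k)^*X^k$ acts by the scalar
\[
\prod_{r=0}^{k-1}(i-r)(N+i+1+r)=(-1)^k(-i)_k(N+i+1)_k .
\]
By the Chu--Vandermonde identity,
\[
\sum_k\frac{(-i)_k(N+i+1)_k}{k!\,(N+2)_k}=\frac{(1-i)_i}{(N+2)_i},
\]
which equals $1$ if $i=0$ and $0$ otherwise. Taking the product over the factors, $S_N=\sum_kc_k(X^k)^*X^k$ on sections with finitely many isotypic components, such as $gu$. We conclude with $X^k(gu)=(X^kg)u$ and $X^k(\omega u)=(X^k\omega)u$.
\end{proof}

\subsection{The heat operator and tunnelling}

\noindent{\bfseries Proof of Theorem \ref{thm:spins}.}
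Let $1\leq|k|\leq p$ and $|s|\leq N$. By the chain rule and \eqref{eq:derivs},
\[
|c_k|\,|X^ke^{sg}|\leq C_pN^{-|k|}\max(|s|,|s|^{|k|})\,e^{sg}\leq C_p\frac{|s|}{N}\,e^{sg}.
\]
For a holomorphic section $u$, set $u_s=e^{-sH/2}u$ and $\Phi(s)=\int e^{sg}|u_s|^2$. Then
\[
\Phi'(s)=\int ge^{sg}|u_s|^2-\re\langle Hu_s,e^{sg}u_s\rangle .
\]
In Lemma \ref{lem:star}, the term $k=0$ cancels the first integral. By \eqref{eq:derivs}, the other terms give
\[
|\Phi'(s)|\leq2C\frac{|s|d}{N}\,\Phi(s)
\]
for some $C\geq1$ depending only on $p$. Hence $\Phi(s)/\|u\|^2$ lies between $e^{-Cs^2d/N}$ and $e^{Cs^2d/N}$. Since $u$ is arbitrary, this is \eqref{eq:heat}.

Now let $u$ be normalised, in the spectral subspace for $[\lambda-\eta,\lambda+\eta]$. By \eqref{eq:heat}, for $0\leq s\leq N$,
\[
\int e^{\pm s(g-\lambda)}|u|^2\leq\exp\big(s\eta+Cs^2d/N\big).
\]
If $t\leq2d$, Markov's inequality with $s=Nt/(2Cd)\leq N$ gives \eqref{eq:tails}. If $t>2d$, the domain of integration is empty, because $[-d,d]$ contains the range of $g$ and meets $[\lambda-\eta,\lambda+\eta]$.\qed

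\begin{rem}\label{rem:window}
Let $g$ be the sum of the third coordinates of the $x_j$, let $N$ be even, and let $u$ be the tensor product of the vectors of weight zero. Then $Hu=0$. Under the measure $|u|^2$, the third coordinates are independent, with density proportional to $(1-x^2)^{N/2}$. So $g$ has variance $d/(N+3)$ and is asymptotically Gaussian as $d\to+\infty$. The width $\sqrt{d/N}$ in Theorems \ref{thm:lip} and \ref{thm:spins} therefore cannot be reduced.
\end{rem}

We end with a dynamical consequence. Bottleneck bounds of this kind underlie the eigenstate localisation found by Yin, Nandkishore and Lucas for certain qubit systems \cite{YNL}.

\begin{prop}\label{prop:tunnel}
Let $g$, $H$, $C$ be as in Theorem \ref{thm:spins}, let $\epsilon>0$, and let $\Omega$ be a connected component of $\{|g-\lambda|<3\epsilon d\}$. There is $C'$, depending only on $p$ and $\epsilon$, such that for every normalised $u$ in the spectral subspace for $[\lambda-\epsilon d,\lambda+\epsilon d]$ and every $t\in\R$,
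\[
\Big|\int_\Omega|e^{-itH}u|^2-\int_\Omega|u|^2\Big|\leq C'(1+d|t|)\exp\Big(-\frac{\epsilon^2Nd}{4C}\Big).
\]
\end{prop}
\begin{proof}
Write $u_t=e^{-itH}u$ and $Z=\{|g-\lambda|\geq2\epsilon d\}$. By \eqref{eq:tails}, $\int_Z|u_t|^2\leq2e^{-\epsilon^2Nd/4C}$ for all $t$.

Fix $\theta\in C_c^\infty((-3,3),[0,1])$ equal to $1$ on $[-2,2]$, and let
\[
\chi=\one_\Omega\,\theta\Big(\frac{g-\lambda}{\epsilon d}\Big).
\]
This function is smooth. Outside $Z$ it is locally constant and equal to $\one_\Omega$. By \eqref{eq:derivs}, the derivatives $X^k\chi$ with $|k|\leq p$ are bounded in terms of $p$ and $\epsilon$. Now
\[
\frac{\dd}{\dd t}\int\chi|u_t|^2=2\im\langle Hu_t,\chi u_t\rangle .
\]
In Lemma \ref{lem:star}, the term $k=0$ is real, and the other integrands are supported in $Z$. By \eqref{eq:derivs}, the derivative is at most a constant times $d\int_Z|u_t|^2$ in absolute value. We integrate in time and use $|\chi-\one_\Omega|\leq\one_Z$ at both endpoints.
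\end{proof}

\end{document}
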